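\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,ytableau,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Qsym}{\operatorname{QSym}}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\ncs}{\mathbf{s}}
\newcommand{\cskew}{{/\!\!/}}
\newcommand{\srt}[1]{\widetilde{#1}}
\newcommand{\SSRCT}{\operatorname{SSRCT}}
\newcommand{\LR}{\operatorname{LRRCT}^{\mathfrak l}}
\newcommand{\fit}{\operatorname{fit}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\low}{\operatorname{low}}
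\newcommand{\park}{\mathbin{\triangleleft}}
\newcommand{\bt}{\bar t}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title[An LR rule for all skew quasisymmetric Schur functions]{A Littlewood-Richardson rule for all skew quasisymmetric Schur functions and the classification of their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessenrodt, Tewari and van Willigenburg gave Littlewood-Richardson rules of Yamanouchi type for the skew quasisymmetric Schur functions that are symmetric, and proved that these are the ones whose upper shape is a rectangle. We give a rule of Yamanouchi type for every skew quasisymmetric Schur function. It involves neither rectification nor crystal reflections, and their left rule is a special case of it. We then use the rule to strengthen their classification. We determine which permutations of the variables fix a linear combination of skew quasisymmetric Schur functions with a common lower shape, we characterize symmetry in finitely many variables, and we determine exactly how much of the upper shape can be recovered from the function.
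\end{abstract}

\maketitle

\section{Introduction}
The Littlewood-Richardson rule computes the expansion
\[
s_{\lambda/\mu}=\sum_\nu c^\lambda_{\nu\mu}s_\nu
\]
of a skew Schur function in the Schur basis of $\Sym$, the ring of symmetric functions. In its best known form it says that $c^\lambda_{\nu\mu}$ counts the tableaux of shape $\lambda/\mu$ and content $\nu$ that satisfy the Yamanouchi condition. This condition can be checked by inspection, which makes it a good tool for deciding which terms occur and when two skew Schur functions can coincide; see, for example, \cite{McN}.

In the larger ring $\Qsym$ of quasisymmetric functions, Schur functions are refined by the quasisymmetric Schur functions $\qs_\delta$ of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW}. Bessenrodt, Luoto and van Willigenburg \cite{BLvW} introduced their skew versions, and proved that the coefficients in
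\begin{equation}\label{eq:C}
\qs_{\alpha\cskew\beta}=\sum_\delta C^\alpha_{\delta\beta}\,\qs_\delta
\end{equation}
count standard tableaux with a prescribed rectification. These noncommutative Littlewood-Richardson coefficients are also the structure constants of the dual basis, the noncommutative Schur functions $\ncs_\delta$.

Bessenrodt, Tewari and van Willigenburg \cite{BTvW} found Yamanouchi rules for $C^\alpha_{\delta\beta}$ when $\delta$ is a partition or a reversed partition. These cases determine \eqref{eq:C} when $\qs_{\alpha\cskew\beta}$ is symmetric. They deduced that $\qs_{\alpha\cskew\beta}$ is symmetric exactly when its upper shape, which consists of the rows above $\beta$, is a rectangle. Classifications of this kind for other Schur-like functions have since been obtained by Esipova, Liang and van Willigenburg \cite{ELvW}. For arbitrary $\delta$, the best rule that we know of is due to Richmond and Tewari \cite[Theorem 1.1]{RT}. It transforms each classical Littlewood-Richardson tableau by a sequence of crystal reflections depending on $\delta$, rebuilds the result as a composition tableau on $\beta$, and tests whether the shape obtained is $\alpha\cskew\beta$.

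Our first goal is a rule for all of the $C^\alpha_{\delta\beta}$ in which the Yamanouchi tableaux are not transformed at all. In Theorem~\ref{the:rule} we read a chain of partitions from each left Littlewood-Richardson tableau of \cite{BTvW}, and this one chain decides the contribution of the tableau for every $\delta$. Equivalently, as Corollary~\ref{cor:product} shows, the classical rule lifts term by term to
\[
\ncs_\delta\,\ncs_\beta=\sum_T \ncs_{\up_T(\delta)\cdot\low_T(\beta)},
\]
where each index is a concatenation whose first half depends only on $T$ and $\delta$, and whose second half depends only on $T$ and $\beta$. Because the dependence on $\delta$ is explicit, we can go on to strengthen the classification \cite[Theorem 5.5]{BTvW} in three ways.
\begin{enumerate}
\item If $\qs_{\alpha\cskew\beta}$ is not symmetric, then it determines its upper shape up to the number of repetitions of the last row, and no more than this holds in general (Theorem~\ref{the:equal}).
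\item Attaching a fixed lower shape defines an injective linear map $\Qsym\to\Qsym$ that preserves the symmetry group of every function (Theorem~\ref{the:group}). In particular, if the upper shape $\gamma$ has $\gamma_1=\cdots=\gamma_r\ne\gamma_{r+1}$, then the symmetries of $\qs_{\alpha\cskew\beta}$ are precisely the permutations of $x_1,\dots,x_r$.
\item If the upper shape is not a rectangle, then the polynomial $\qs_{\alpha\cskew\beta}(x_1,\dots,x_n)$ is nonzero and symmetric for at most one $n$, namely the least $n$ for which it is nonzero. This exception does occur, and we give a criterion for it (Theorem~\ref{the:finite}).
\end{enumerate}

\begin{remark}
Several of our tools come from elsewhere. The use of operators that satisfy the Knuth relations follows Fomin and Greene \cite{FG}, and Lemma~\ref{lem:knuth} is an operator form of the dual equivalence argument behind \cite[Corollary 5.2]{BLvW}. The operators $d_c$ are those of the Pieri rules in \cite{HLMvW}, and for straight shapes the sets $K_c$ form a key in the sense of Lascoux and Sch\"utzenberger \cite{LS}. The closest work in method is that of Mandelshtam, Niergarth and Singh \cite{MNS}, who follow the type of a multiline queue under crystal operators and collapsing in order to expand Macdonald polynomials at $t=0$. Greedy placements similar to Definition~\ref{def:fit} occur in nonsymmetric Cauchy identities \cite{FKM,Pena}.
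\end{remark}

\section{Background}\label{sec:background}
We collect here the definitions and known results that we need. Our conventions for composition tableaux are those of \cite{BTvW}.

\subsection{Compositions and partitions}
A \emph{composition} $\alpha$ is a finite list of positive integers, its \emph{parts}. We write $\ell(\alpha)$ for their number, $|\alpha|$ for their sum, and $\srt\alpha$ for the partition obtained by sorting them. The diagram of $\alpha$ has $\alpha_i$ left-justified cells in row $i$ from the top. Concatenation is denoted by $\gamma\cdot\eta$, and $\sigma_i$ exchanges the $i$-th and $(i+1)$-th parts. A \emph{rectangle} is a composition $(u^r)$ with $r\ge0$ equal parts. A \emph{weak composition} $a$ may also have parts equal to $0$, and $a^+$ is the result of deleting them. For partitions we use the transpose $\lambda^t$, containment $\subseteq$, and the dominance order $\trianglelefteq$, in which partitions of different sizes are incomparable. We put $[n]=\{1,\dots,n\}$.

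Let $t_1$ be the operator that prepends a part $1$ to a composition. For $c\ge2$, let $t_c$ add $1$ to the leftmost part equal to $c-1$, and be undefined if there is none. For a word $w=w_1\cdots w_N$ put $t_w=t_{w_1}\cdots t_{w_N}$, so that $w_N$ acts first. If $\alpha=t_w\beta$ for some $w$, then the \emph{shape} $\alpha\cskew\beta$ consists of the cells of $\alpha$ that remain when $\beta$ is removed from its bottom left corner. Throughout the paper we write
\[
\alpha=\gamma\cdot\eta,\qquad \ell(\eta)=\ell(\beta),\qquad \ell=\ell(\gamma).
\]
We call $\gamma$ the \emph{upper shape} and $\eta\cskew\beta$ the \emph{lower shape}, and we call $\alpha\cskew\beta$ \emph{uniform} if $\gamma$ is a rectangle. Omitting from $w$ the letters that act on upper rows shows that $\eta\cskew\beta$ is a shape. Since $t_m\cdots t_2t_1$ prepends a part $m$, so is $(\gamma'\cdot\eta)\cskew\beta$ for every composition $\gamma'$.

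\subsection{Tableaux}
Given a filling $\tau$ of $\alpha\cskew\beta$ by positive integers, we set $\tau(i,k)=\infty$ on the cells of $\beta$ and $\tau(i,k)=0$ outside $\alpha$.

\begin{definition}\label{def:ssrct}
The filling $\tau$ is a \emph{semistandard reverse composition tableau} (SSRCT) if
\begin{enumerate}
\item its rows weakly decrease from left to right,
\item its entries in column $1$ strictly increase from top to bottom,
\item whenever $i<j$, $k\ge1$, $(j,k+1)\in\alpha\cskew\beta$ and $\tau(i,k)\ge\tau(j,k+1)$, we have $\tau(i,k+1)>\tau(j,k+1)$.
\end{enumerate}
\end{definition}
The last condition is the \emph{triple condition}. The entries in a column of an SSRCT are distinct. We write $\SSRCT(\alpha\cskew\beta)$ for the set of SSRCTs of this shape. The \emph{content} of a filling lists the numbers of $1$s, $2$s, and so on.

A filling is \emph{left Yamanouchi} if its content is a partition and, for all $i$ and $k$, the $k$-th $i$ from the left lies weakly left of the $k$-th $i+1$ from the left whenever the latter exists. The left Yamanouchi SSRCTs are the \emph{left Littlewood-Richardson reverse composition tableaux} of \cite{BTvW}. Those of shape $\alpha\cskew\beta$ and content $\nu$ form the set $\LR_\nu(\alpha\cskew\beta)$.

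A \emph{reverse tableau} is a filling of a skew Young diagram $\lambda/\mu$ with weakly decreasing rows and strictly decreasing columns. The classical rule, in the form \cite[Theorem 3.1]{BTvW}, says that $c^\lambda_{\nu\mu}$ counts the left Yamanouchi ones of content $\nu$. By \cite[Proposition 2.17]{BLvW}, there is a bijection
\[
\rho_\beta:\bigcup_{\srt\alpha=\lambda}\SSRCT(\alpha\cskew\beta)\longrightarrow\{\text{reverse tableaux of shape }\lambda/\srt\beta\}
\]
that preserves the set of entries in each column.

\subsection{Words and Young tableaux}
A \emph{Young tableau} has partition shape, weakly increasing rows and strictly increasing columns. Its \emph{row word} reads the rows from left to right, starting with the bottom row. Its \emph{column word} reads the columns upwards, starting with the leftmost column. Let $P(w)$ be the Schensted insertion tableau of a word $w$, and let $g_c(w)$ be the largest number of disjoint subwords of $w$ equal to $c\,(c-1)\cdots1$.

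Regard each $c+1$ in $w$ as a left bracket and each $c$ as a right bracket, and pair the brackets. The \emph{crystal operator} $f_c$ changes the rightmost unpaired $c$ into $c+1$. Its partial inverse $e_c$ changes the leftmost unpaired $c+1$ into $c$. Both act on Young tableaux through their row words. We use the following standard facts, for which see \cite{LLT}.
\begin{enumerate}
\item[(W1)] We have $P(u)=P(v)$ exactly when $u$ and $v$ are connected by the Knuth relations $xzy\equiv zxy$ for $x\le y<z$ and $yxz\equiv yzx$ for $x<y\le z$. The row and column words of a Young tableau $Q$ both insert to $Q$.
\item[(W2)] The number of entries $c$ in row $c$ of $P(w)$ is $g_c(w)$. This is Greene's theorem \cite{Greene} on strictly decreasing subwords, applied to the letters of $w$ that are at most $c$.
\item[(W3)] The word $e_cw$ is defined exactly when $e_cP(w)$ is, and then $P(e_cw)=e_cP(w)$. The same holds for $f_c$. No $e_c$ applies to $w$ exactly when row $k$ of $P(w)$ contains only $k$s, for all $k$.
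\end{enumerate}

\subsection{Quasisymmetric Schur functions}
The \emph{skew quasisymmetric Schur function} of shape $\alpha\cskew\beta$ is
\[
\qs_{\alpha\cskew\beta}=\sum_{\tau\in\SSRCT(\alpha\cskew\beta)}\ \prod_{(i,k)\in\alpha\cskew\beta}x_{\tau(i,k)}.
\]
The functions $\qs_\delta=\qs_{\delta\cskew\varnothing}$ form a basis of $\Qsym$, and $s_\nu=\sum_{\srt\delta=\nu}\qs_\delta$ \cite{HLMvW}. The coefficients defined by \eqref{eq:C} satisfy $\ncs_\delta\ncs_\beta=\sum_\alpha C^\alpha_{\delta\beta}\ncs_\alpha$ \cite{BLvW}. We write $f(x_1,\dots,x_n)$ for the result of setting all later variables of $f$ to zero. Symmetry can be read from the coefficients of $f$ as follows.

\begin{lemma}\label{lem:atoms}
Let $f=\sum_\delta c_\delta\qs_\delta$ and $r\le n$. Then $f(x_1,\dots,x_n)$ is zero if and only if $c_\delta=0$ whenever $\ell(\delta)\le n$. It is symmetric in $x_1,\dots,x_r$ if and only if $c_\delta=c_{\sigma_i\delta}$ whenever $i<r$ and $i<\ell(\delta)\le n$.
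\end{lemma}

\begin{proof}
The Demazure atoms $A_a$, indexed by weak compositions of length $n$, form a basis of the polynomials in $x_1,\dots,x_n$, and $\qs_\delta(x_1,\dots,x_n)=\sum_{a^+=\delta}A_a$ \cite{HLMvW,Mason}. This proves the first claim. Let $\sigma_i$ also exchange $x_i$ and $x_{i+1}$. The operator $p\mapsto x_{i+1}(p-\sigma_ip)/(x_i-x_{i+1})$ sends $A_a$ to $A_{\sigma_ia}$, $0$ or $-A_a$ according as $a_i$ is greater than, equal to or less than $a_{i+1}$ \cite{LS,Mason}. Hence $\sigma_i$ fixes $f(x_1,\dots,x_n)$ exactly when $c_{a^+}=c_{(\sigma_ia)^+}$ for all $a$. Now $(\sigma_ia)^+$ is either $a^+$ or $\sigma_j(a^+)$ for some $j\le i$, and it is $\sigma_i\delta$ when $a$ is $\delta$ followed by zeros and $i<\ell(\delta)$.
\end{proof}

\section{A Littlewood-Richardson rule for all skew quasisymmetric Schur functions}\label{sec:rule}
The left rule of Bessenrodt, Tewari and van Willigenburg \cite[Theorem 3.2 and Proposition 3.7]{BTvW} states that
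\begin{equation}\label{eq:left}
C^\alpha_{\nu\beta}=|\LR_\nu(\alpha\cskew\beta)|\qquad\text{for every partition }\nu.
\end{equation}
To extend it to all compositions we need two definitions.

\begin{definition}\label{def:fit}
Let $\delta$ be a composition and let $\lambda\subseteq\srt\delta$ be a partition. Place $\lambda_1,\lambda_2,\dots$ in turn, each in the topmost unoccupied row of $\delta$ that is at least as long as it. Reading these parts from top to bottom gives a rearrangement of $\lambda$, which we denote by $\fit_\lambda(\delta)$.
\end{definition}

There is always a row available for $\lambda_j$, since $\delta$ has at least $j$ rows that can hold it. The top row receives the largest part that it can hold, if any, and the other parts are placed as if this row and this part were absent. So we also have a \emph{row by row description}: go down $\delta$, giving each row the largest unused part that it can hold, if there is one. For example, $\fit_{(3,2,1)}(2,2,1,4)=(2,1,3)$. Note that $\fit_{\srt\delta}(\delta)=\delta$, and that $\fit_\lambda(\nu)=\lambda$ if $\nu$ is a partition.

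\begin{definition}\label{def:up}
Let $\tau$ be a left Yamanouchi SSRCT or reverse tableau of content $\nu$. If the $k$-th $i$ from the left lies in column $k+m$, we say that this entry has \emph{lag} $m$. Let $\nu^{(m)}$ be the content of the entries of lag at most $m$. Lags are nonnegative and weakly increase with both $k$ and $i$, so we obtain partitions
\[
\nu^{(0)}\subseteq\nu^{(1)}\subseteq\cdots\subseteq\nu^{(h)}=\nu
\]
for $h$ large. For every composition $\delta$ with $\srt\delta=\nu$, set
\[
\up_\tau(\delta)=\fit_{\nu^{(0)}}\circ\fit_{\nu^{(1)}}\circ\cdots\circ\fit_{\nu^{(h)}}(\delta).
\]
\end{definition}

Repetitions in the chain do not affect the result. Here is our rule, whose proof occupies the rest of the section.

\begin{theorem}\label{the:rule}
Let $\alpha\cskew\beta$ have upper shape $\gamma$ and lower shape $\eta\cskew\beta$. For every composition $\delta$, the coefficient $C^\alpha_{\delta\beta}$ of $\qs_\delta$ in $\qs_{\alpha\cskew\beta}$ is
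\[
\bigl|\{\tau\in\LR_{\srt\delta}((\srt\gamma\cdot\eta)\cskew\beta)\mid \up_\tau(\delta)=\gamma\}\bigr|.
\]
\end{theorem}

For a reverse tableau $T$ with inner shape $\srt\beta$, let $\low_T(\beta)\cskew\beta$ be the lower shape of $\rho_\beta^{-1}(T)$. The rule then takes the following form.

\begin{corollary}\label{cor:product}
For all compositions $\delta$ and $\beta$,
\[
\ncs_\delta\,\ncs_\beta=\sum_T\ncs_{\up_T(\delta)\cdot\low_T(\beta)},
\]
where $T$ runs over the left Yamanouchi reverse tableaux with inner shape $\srt\beta$ and content $\srt\delta$. The index of each term is a rearrangement of the outer shape of $T$.
\end{corollary}

\begin{remark}\label{rem:special}
We will see in Lemma~\ref{lem:yam} that $\nu^{(0)}=\srt\gamma$ for the tableaux in Theorem~\ref{the:rule}. Thus $\up_\tau(\delta)$ is always a rearrangement of $\gamma$, and it equals $\srt\gamma$ when $\delta$ is a partition. Together with that lemma, this recovers \eqref{eq:left}. If $\alpha\cskew\beta$ is uniform, then the condition $\up_\tau(\delta)=\gamma$ always holds, and we recover the Schur expansion in \cite[Theorem 3.2]{BTvW}.
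\end{remark}

\begin{example}\label{ex:rule}
There are five left Yamanouchi SSRCTs of shape $(2,1,4,3)\cskew(3,2)$, all of the form
\[
\ytableausetup{boxsize=1.2em}
\begin{ytableau}1&1\\2\\ \bullet&\bullet&\bullet&p\\ \bullet&\bullet&q\end{ytableau}
\]
We list them below, writing compositions as strings and omitting repetitions from the chains.
\[
\begin{array}{c|l|l|l}
(p,q)&\text{chain}&\delta\text{ with }\up_\tau(\delta)=21&\delta\text{ with }\up_\tau(\delta)=12\\ \hline
(1,2)&21\subset32&32,\ 23&\\
(1,3)&21\subset31\subset311&311&131,\ 113\\
(3,2)&21\subset22\subset221&221,\ 212,\ 122&\\
(2,3)&21\subset221&221,\ 212&122\\
(4,3)&21\subset211\subset2111&2111&1211,\ 1121,\ 1112
\end{array}
\]
These five tableaux therefore give both of the expansions
\begin{align*}
\qs_{2143\cskew32}&=\qs_{32}+\qs_{23}+\qs_{311}+2\qs_{221}+2\qs_{212}+\qs_{122}+\qs_{2111},\\
\qs_{1243\cskew32}&=\qs_{131}+\qs_{113}+\qs_{122}+\qs_{1211}+\qs_{1121}+\qs_{1112}.
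\end{align*}
\end{example}

We begin the proof by recording a tableau through its columns. An \emph{array} is a finite set $M$ of pairs $(i,c)$ of positive integers. Its \emph{weight} is $\prod_{(i,c)\in M}x_i$, and we put $M_c=\{i\mid(i,c)\in M\}$. List the pairs by increasing $i$, and for equal $i$ by decreasing $c$. Their second coordinates form the word $w(M)$, and those with $i\le j$ form its prefix $w_j(M)$. Put $Q(M)=P(w(M))$. The array of an SSRCT consists of the pairs $(i,c)$ such that $i$ occurs in column $c$. The next lemma is the semistandard form of the correspondence in \cite{BLvW} between tableaux and chains.

\begin{lemma}\label{lem:array}
Taking arrays is a bijection from $\SSRCT(\alpha\cskew\beta)$ to the set of arrays $M$ with $t_{w(M)}\beta=\alpha$.
\end{lemma}

\begin{proof}
Take a filling $\tau$ of $\alpha\cskew\beta$ with distinct entries in each column. Add its cells to $\beta$ in decreasing order of their entries, and from left to right for equal entries. The columns of these cells spell $w(M)$ from right to left. Condition (1) of Definition~\ref{def:ssrct} says that each cell arrives after its left neighbour, and (2) says that each new row is started on top. When $(j,k+1)$ arrives, the cell $(i,k)$ is present exactly if $\tau(i,k)\ge\tau(j,k+1)$, and $(i,k+1)$ is present exactly if $\tau(i,k+1)>\tau(j,k+1)$. So (3) says that no higher row has length $k$ at that moment. Thus $\tau$ is an SSRCT exactly when each cell in column $c$ is the one added by $t_c$, for all $c$. The inverse map writes $i$ in the cell added by the pair $(i,c)$.
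\end{proof}

We first show that $Q(M)$ controls everything except the order of the upper rows. For $c\ge1$, let $\bt_c$ act on weak compositions by adding $1$ to the leftmost part equal to $c-1$, and be undefined if there is none. If $w$ has length at most $N$, then induction on its length shows that $t_w\beta$ is defined exactly when $\bt_w((0^N)\cdot\beta)$ is, and that
\begin{equation}\label{eq:bar}
t_w\beta=\gamma\cdot\eta\quad\Longrightarrow\quad \bt_w((0^N)\cdot\beta)=\srt\gamma\cdot(0^{N-\ell})\cdot\eta.
\end{equation}

\begin{lemma}\label{lem:knuth}
The partial operator $\bt_w$ depends only on $Q=P(w)$, and so may be denoted by $\bt_Q$.
\end{lemma}

\begin{proof}
If $z\ge x+2$, then $\bt_x$ and $\bt_z$ involve disjoint pairs of values and commute. By (W1) it remains to prove
\[
\bt_x\bt_{x+1}\bt_x=\bt_{x+1}\bt_x\bt_x,\qquad \bt_{x+1}\bt_x\bt_{x+1}=\bt_{x+1}\bt_{x+1}\bt_x.
\]
Let $J$ consist of the positions of all parts equal to $x$ and of the leftmost part equal to $x-1$. Both sides of the first relation are defined exactly when at least two parts equal $x-1$. The effect of both is to raise the two leftmost such parts to $x$, and then the part in position $\min J$ to $x+1$. Both sides of the second relation are defined exactly when $x-1$ and $x$ both occur. The effect of both is to raise the leftmost $x-1$ to $x$, and then the parts in the two smallest positions of $J$ to $x+1$.
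\end{proof}

Next we compute the upper shape from the array. Given finite sets $A$ and $B$ of positive integers, regard $A$ as a set of parking spaces. Let each $b\in B$ in turn take the smallest free space $j\ge b$, or leave if there is none, and let $A\park B$ be the set of spaces taken. Whatever the order of arrival, for $j\in A$ we have
\begin{equation}\label{eq:park}
j\in A\park B\iff |B\cap[j]|>|(A\park B)\cap[j-1]|.
\end{equation}
Hence $A\park B$ is independent of that order, and it grows with $B$. For an array $M$ put
\[
K_c(M)=M_1\park(M_2\park(\cdots\park M_c)).
\]
Then $K_1(M)\supseteq K_2(M)\supseteq\cdots$. Let $a(M)=(a_1,a_2,\dots)$ be the eventually zero sequence determined by $K_c(M)=\{i\mid a_i\ge c\}$.

\begin{lemma}\label{lem:upper}
For every array $M$ and all $c$ and $j$, we have $|K_c(M)\cap[j]|=g_c(w_j(M))$. If $M$ is the array of an SSRCT $\tau$, then the upper shape of $\tau$ is $a(M)^+$.
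\end{lemma}

\begin{proof}
In a word $w$, mark every $c$. Then, for $k=c-1,\dots,1$, scan the letters $k$ from left to right, marking one whenever there are more marked $(k+1)$s than marked $k$s to its left. Thus the $q$-th marked $k$ is the first $k$ after both the $q$-th marked $k+1$ and the $(q-1)$-th marked $k$. If $p$ letters $1$ are marked, then for each $q\le p$ the $q$-th marked letters of the various values form a subword $c\cdots1$. Conversely, given $p$ disjoint such subwords, induction on $c-k$ and $q$ shows that for $q\le p$ the $q$-th marked $k$ exists and is weakly left of the $q$-th $k$ that they use. So the number of marked $1$s is $g_c(w)$.

In $w(M)$ the pair $(i,k+1)$ precedes $(i',k)$ exactly when $i\le i'$. By \eqref{eq:park}, the marked $k$s therefore correspond to $M_k\park(\cdots\park M_c)$. The marking of a prefix is the restriction of the marking of the whole word, and the first claim follows.

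The entries of $\tau$ that are at most $j$ form an SSRCT with word $w_j(M)$. Its upper rows are the upper rows of $\tau$ whose first entry is at most $j$. Build it as in Lemma~\ref{lem:array}, reading $w_j(M)$ from right to left. Every $1$ acts on one of its upper rows, and a letter $k>1$ does so exactly when more $(k-1)$s than $k$s have done so already. This is the marking above, with left and right exchanged and the alphabet $[c]$ reversed. Hence exactly $g_c(w_j(M))$ of these rows reach column $c$. As this holds for all $j$, the set $K_c(M)$ consists of the first entries of the upper rows of $\tau$ that reach column $c$. These entries increase downwards, which proves the second claim.
\end{proof}

If $(i,c+1)$ and $(i,c)$ both lie in $M$, then their letters are adjacent in $w(M)$ and are paired. So $e_c$ and $f_c$ act on arrays, by changing the second coordinate of one pair, and they preserve weights. Let $d_c$ subtract $1$ from the rightmost part equal to $c$. The following lemma is the main step.

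\begin{lemma}\label{lem:key}
If $M'=f_cM$, then $a(M')$ is either $a(M)$ or $d_c\,a(M)$.
\end{lemma}

\begin{proof}
Whether a letter $c$ is paired depends only on the letters to its left. Hence $w_j(M')$ is $w_j(M)$ or $f_cw_j(M)$ for each $j$. In the second case, by (W3), the insertion tableau changes only in that one entry $c$ becomes $c+1$, and this entry lies in one of the first $c$ rows. For $k\ne c$ the number of $k$s in row $k$ is therefore unchanged. By (W2) and Lemma~\ref{lem:upper}, $K_k(M')=K_k(M)$ for all $k\ne c$.

Call a triple of sets $(Y,X',X)$ \emph{good} if $Y\subseteq X$ and $X'$ is either $X$ or $X\setminus\{\max(X\setminus Y)\}$. We claim that $(A\park Y,A\park X',A\park X)$ is then good for every $A$. Park $Y$ first, and then $X\setminus Y$ in increasing order. If an element of $X\setminus Y$ takes a space, then that space was available to each earlier element of $X\setminus Y$, which therefore took a smaller one. So the last element either leaves or takes the largest space in $(A\park X)\setminus(A\park Y)$, as claimed.

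By \eqref{eq:park}, the paired letters $c$ of $w(M)$ correspond to $M_c\park M_{c+1}$. Thus $(M_c\park M_{c+1},M'_c,M_c)$ is good. Applying the claim with $A=M_{c-1},\dots,M_1$ shows that $(K_{c+1}(M),K_c(M'),K_c(M))$ is good. Since $K_c(M)\setminus K_{c+1}(M)$ is the set of positions of the parts of $a(M)$ equal to $c$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:d}
If $a=d_1^{q_1}d_2^{q_2}\cdots d_r^{q_r}b$ and $\lambda$ is the partition rearranging $a^+$, then $a^+=\fit_\lambda(b^+)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is at least the largest part of $b$. Just before $d_c^{q_c}$ is applied, the parts equal to $c$ are in the positions $i$ with $b_i\ge c\ge a_i$. The rightmost $q_c$ of them are lowered, and the others never change again. So the parts of $a$ equal to $c$ occupy the first positions with $b_i\ge c$ that are not occupied by larger parts of $a$. This is Definition~\ref{def:fit}.
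\end{proof}

For a Young tableau $Q$ of shape $\nu^t$, let $M_Q$ be the array of pairs $(i,c)$ such that $c$ occurs in column $i$ of $Q$. Then $w(M_Q)$ is the column word of $Q$. An SSRCT is left Yamanouchi exactly when its array has the form $M_Q$, the entry $Q(k,i)$ being the column of the $k$-th $i$. In these terms
\begin{equation}\label{eq:lag}
(\nu^{(m)})^t_k=|\{i\mid Q(k,i)\le k+m\}|,
\end{equation}
and we use \eqref{eq:lag} to define $\nu^{(m)}$ and $\up_Q$ for any $Q$.

\begin{lemma}\label{lem:yam}
A left Yamanouchi SSRCT has upper shape $\nu^{(0)}$, and its entries in column $1$ are $1,\dots,\ell(\nu^{(0)})$.
\end{lemma}

\begin{proof}
Let its array be $M_Q$. Since $w_j(M_Q)$ is the column word of the first $j$ columns of $Q$, Lemma~\ref{lem:upper} and (W2) give $K_c(M_Q)=\{i\mid Q(c,i)=c\}=[(\nu^{(0)})^t_c]$.
\end{proof}

\begin{proposition}\label{prop:bijection}
Let $Q$ be a Young tableau of shape $\nu^t$. There is a weight-preserving bijection from the arrays $M$ with $Q(M)=Q$ to $\bigcup_{\srt\delta=\nu}\SSRCT(\delta)$ such that, if the image of $M$ has shape $\delta$, then $a(M)^+=\up_Q(\delta)$.
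\end{proposition}

\begin{proof}
Define Young tableaux by $Q^{(m)}(k,i)=\max(k,Q(k,i)-m)$. Then $Q^{(0)}=Q$, and row $k$ of $Q^{(h)}$ contains only $k$s. We claim that $Q^{(m+1)}$ is obtained from $Q^{(m)}$ by applying $e_1$ as often as possible, then $e_2$ as often as possible, and so on.

Suppose that the operators before $e_c$ have lowered by one exactly those entries of $Q^{(m)}$ that are at most $c$ and exceed their row index. For $c=1$ there are no such entries. All the $c$s now lie in row $c$, and every $c+1$ in row $c+1$ has a $c$ directly above it. So the $(c+1)$s in row $c+1$ are paired, while those in higher rows are not. Repeated use of $e_c$ lowers exactly the latter, and the claim follows by induction on $c$. Thus $Q^{(m+1)}=e_r^{p_r}\cdots e_1^{p_1}Q^{(m)}$, with exponents depending only on $Q$ and $m$.

Apply the same operators to $M=M^{(0)}$ to obtain $M^{(1)},\dots,M^{(h)}$. By (W3), $M\mapsto M^{(h)}$ is a weight-preserving bijection onto the arrays with insertion tableau $Q^{(h)}$. Now $t_w\varnothing$ is defined exactly when every suffix of $w$ has at least as many $c$s as $(c+1)$s for all $c$, that is, when no $e_c$ applies to $w$. Its diagram then has one cell in column $c$ for each $c$ in $w$. By (W3) and Lemma~\ref{lem:array}, the arrays with insertion tableau $Q^{(h)}$ are therefore those of the SSRCTs of shape $\delta$ with $\srt\delta=\nu$. This gives the bijection, and $a(M^{(h)})^+=\delta$ by Lemma~\ref{lem:upper}.

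Finally, $M^{(m)}=f_1^{p_1}\cdots f_r^{p_r}M^{(m+1)}$, so Lemma~\ref{lem:key} gives
\[
a(M^{(m)})=d_1^{q_1}\cdots d_r^{q_r}a(M^{(m+1)})
\]
for some $q_c\ge0$. By Lemma~\ref{lem:upper} and (W2), the number of parts of $a(M^{(m)})$ that are at least $k$ is the number of $k$s in row $k$ of $Q^{(m)}$, which is $(\nu^{(m)})^t_k$ by \eqref{eq:lag}. Hence $a(M^{(m)})^+=\fit_{\nu^{(m)}}(a(M^{(m+1)})^+)$ by Lemma~\ref{lem:d}. Composing these identities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:rule}]
Let $N=|\alpha|-|\beta|$, and let $\mathcal Q$ be the set of Young tableaux $Q$ with
\begin{equation}\label{eq:Q}
\bt_Q((0^N)\cdot\beta)=\srt\gamma\cdot(0^{N-\ell})\cdot\eta.
\end{equation}
By Lemma~\ref{lem:array}, \eqref{eq:bar} and Lemma~\ref{lem:knuth}, we have $Q(M)\in\mathcal Q$ exactly when $M$ is the array of an SSRCT whose lower shape is $\eta\cskew\beta$ and whose upper shape rearranges $\gamma$. That upper shape is $a(M)^+$ by Lemma~\ref{lem:upper}. Proposition~\ref{prop:bijection} now yields
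\[
\qs_{\alpha\cskew\beta}=\sum_{Q\in\mathcal Q}\ \sum_{\up_Q(\delta)=\gamma}\qs_\delta,
\]
where $\delta$ runs over rearrangements of the column lengths of $Q$. By Lemma~\ref{lem:yam}, the arrays $M_Q$ with $Q\in\mathcal Q$ are those of the left Yamanouchi SSRCTs of shape $(\srt\gamma\cdot\eta)\cskew\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
The bijection $\rho_\beta$ preserves the entries of each column, and hence the Yamanouchi condition and the lags. By Lemma~\ref{lem:yam}, the outer shape of $\rho_\beta^{-1}(T)$ is $\nu^{(0)}\cdot\low_T(\beta)$. So Theorem~\ref{the:rule} counts this tableau for exactly one $\alpha$, namely $\up_T(\delta)\cdot\low_T(\beta)$.
\end{proof}

\section{The lowest terms of skew quasisymmetric Schur functions}\label{sec:lowest}
The lowest term in dominance order of a skew Schur function is indexed by its sorted row lengths and has coefficient $1$; see, for example, \cite{McN}. For $\qs_{\alpha\cskew\beta}$ it was shown in \cite[Proposition 5.2 and Corollary 5.6]{BTvW} that the list of row lengths indexes a term, and that some rearrangement of it does not if the shape is not uniform. We will find all of these coefficients and use them to recover the upper shape. We need two properties of our placements.

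\begin{lemma}\label{lem:fit}
Let $\lambda\subseteq\srt\delta$.
\begin{enumerate}
\item The composition $\fit_\lambda(\sigma_i\delta)$ is either $\fit_\lambda(\delta)$ or $\sigma_j\fit_\lambda(\delta)$ for some $j\le i$. Consequently the same holds with any $\up_\tau$ in place of $\fit_\lambda$.
\item If the parts of a partition $\kappa$ form a submultiset of those of $\lambda$, then $\fit_\kappa(\fit_\lambda(\delta))=\fit_\kappa(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the row by row description, regarding an unoccupied row as receiving $0$ from an unlimited supply.

(1) The rows above row $i$ are unaffected. Let $p\ge q$ be the lengths of the two exchanged rows, and let $x$ be the largest part that is still unused and at most $p$. If $x>q$, then in either order the long row receives $x$ and the short row receives the largest unused part that is at most $q$. If $x\le q$, then in either order the two rows receive the two largest unused parts that are at most $q$. So the same two parts are used, and the later rows are unaffected.

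(2) Suppose that the top row of $\delta$ receives $x$ from $\lambda$ and $y$ from $\kappa$. Then $y$ is also the largest part of $\kappa$ that is at most $x$. Either $x=y$ or $x$ is not a part of $\kappa$, so the remaining parts of $\kappa$ form a submultiset of the remaining parts of $\lambda$. Now use induction on the number of rows.
\end{proof}

\begin{theorem}\label{the:lowest}
Let $\alpha\cskew\beta$ have upper shape $\gamma$, and let $\lambda$ be the partition formed by the lengths of its nonempty rows. Then $C^\alpha_{\delta\beta}=0$ unless $\lambda\trianglelefteq\srt\delta$. If $\srt\delta=\lambda$, then $C^\alpha_{\delta\beta}$ is $1$ when $\fit_{\srt\gamma}(\delta)=\gamma$ and is $0$ otherwise.
\end{theorem}

\begin{proof}
Write \eqref{eq:Q} as $\bt_Qb=a$, and put $J_k=\{j\mid a_j-b_j\ge k\}$, so that $|J_k|=\lambda^t_k$. Let $Q\in\mathcal Q$ have shape $\nu^t$, and compute $\bt_Q$ from the row word. The rows act from the top row down. Within a row the letters act in weakly decreasing order, so one row raises each part at most once. Therefore
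\[
\nu^t_1+\cdots+\nu^t_k\le\sum_j\min(k,a_j-b_j)=\lambda^t_1+\cdots+\lambda^t_k
\]
for all $k$, that is, $\lambda\trianglelefteq\nu$. If $\nu=\lambda$, then row $k$ must raise exactly the parts indexed by $J_k$, and so it consists of the numbers $b_j+k$ for $j\in J_k$. Let $Q_0$ be the filling with these rows, each sorted increasingly. It is a Young tableau because $J_{k+1}\subseteq J_k$.

We check that $Q_0\in\mathcal Q$. For $i<j$, every $\bt_c$ preserves the property that part $i$ is at least part $j$. Since $\alpha\cskew\beta$ is a shape, $a$ can be reached from $b$ by \eqref{eq:bar}, and so
\begin{equation}\label{eq:order}
i<j\text{ and }b_i\ge b_j\quad\Longrightarrow\quad a_i\ge a_j.
\end{equation}
Suppose that the first $k-1$ rows of $Q_0$ have acted as intended, so that part $j$ is now $\min(b_j+k-1,a_j)$. For each $v$, row $k$ has one letter $v+1$ for each part equal to $v$ that is indexed by $J_k$, and these letters raise the leftmost parts equal to $v$. So row $k$ acts as intended unless two equal parts have positions $i<j$ with $i\notin J_k$ and $j\in J_k$. In that case $b_i+k-1\ge a_i=b_j+k-1$ and $a_i<a_j$, contrary to \eqref{eq:order}.

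Thus $Q_0$ is the only element of $\mathcal Q$ of shape $\lambda^t$. By \eqref{eq:lag}, its partition $\nu^{(m)}$ consists of the nonzero differences $a_j-b_j$ with $b_j\le m$. These form an increasing chain of multisets starting with $\srt\gamma$. Hence $\up_{Q_0}(\delta)=\fit_{\srt\gamma}(\delta)$ by Lemma~\ref{lem:fit}(2), and Theorem~\ref{the:rule} finishes the proof.
\end{proof}

By \cite[Theorem 5.5]{BTvW}, a uniform and a nonuniform shape never give the same function. We can now say exactly which pairs of upper shapes can. The \emph{support} of $\qs_{\alpha\cskew\beta}$ is the set of $\delta$ with $C^\alpha_{\delta\beta}\ne0$.

\begin{theorem}\label{the:equal}
For compositions $\gamma$ and $\gamma'$ the following are equivalent.
\begin{enumerate}
\item There are shapes with upper shapes $\gamma$ and $\gamma'$ whose skew quasisymmetric Schur functions are equal.
\item There are shapes with upper shapes $\gamma$ and $\gamma'$ whose skew quasisymmetric Schur functions have the same support.
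\item Either $\gamma$ and $\gamma'$ are both rectangles, or one is obtained from the other by appending zero or more copies of its last part.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Theorem~\ref{the:lowest} the two shapes have the same partition $\lambda$ of row lengths, and $X(\gamma,\lambda)=X(\gamma',\lambda)$, where
\[
X(\gamma,\lambda)=\{\delta\mid\srt\delta=\lambda,\ \fit_{\srt\gamma}(\delta)=\gamma\}.
\]
Here we have used that $X(\gamma,\lambda)$ is not empty. Indeed, a row whose length is an unused part receives that part. So $X(\gamma,\lambda)$ contains every rearrangement of $\lambda$ that begins with $\gamma$, and none that begins with a part of $\gamma$ different from $\gamma_1$. In particular it contains all rearrangements of $\lambda$ exactly when $\gamma$ is a rectangle. Hence $\gamma$ and $\gamma'$ are both rectangles or neither is. In the latter case we prove the second alternative of (3) from the equality $X(\gamma,\lambda)=X(\gamma',\lambda)$, by induction on $\ell(\gamma)$.

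Suppose that $\gamma_1<\gamma'_1$, and take a rearrangement $\delta$ of $\lambda$ that begins with $\gamma$. It lies in $X(\gamma',\lambda)$, and its top row cannot hold $\gamma'_1$, so this row receives no part of $\gamma'$. Thus $\gamma_1$ is smaller than every part of $\gamma'$. Moving all the parts equal to $\gamma_1$ to the end of $\delta$ therefore gives another element of $X(\gamma',\lambda)$. But this element begins with a part of $\gamma$ different from $\gamma_1$, a contradiction. By symmetry, $\gamma$ and $\gamma'$ have the same first part $p$.

Delete this part from $\gamma$ and $\gamma'$, and one part $p$ from $\lambda$. Considering the $\delta$ that begin with $p$ shows that the two sets $X$ are again equal. If the shortened compositions are not rectangles, we apply the induction hypothesis. Otherwise $\gamma=(p,u^r)$ and $\gamma'=(p,v^s)$ with $r,s\ge1$ and $u,v\ne p$, and we must show that $u=v$. Suppose that $u<v$, and let $\delta$ be a rearrangement of $\lambda$ that begins with $(u,p,v^s)$. Then $\delta\notin X(\gamma,\lambda)$. When the parts of $\gamma'$ are placed in $\delta$, either $u>p$ and the top row receives $p$, or $u<p$ and the top row stays unoccupied while the second receives $p$. So $\delta\in X(\gamma',\lambda)$, a contradiction. This proves (3).

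Now assume (3). If $\gamma=(u^r)$ and $\gamma'=(v^s)$, choose $p>u,v$ and take the shapes
\[
(u^r,(p+v)^s)\cskew(p^s)\qquad\text{and}\qquad(v^s,(p+u)^r)\cskew(p^r).
\]
In each of them the triple condition does not link the upper and lower shapes. The bijections $\rho$ identify the fillings of these with reverse tableaux of rectangular shape, so both functions equal $s_\gamma s_{\gamma'}$.

In the remaining case we may take $\gamma'=\gamma\cdot(m^s)$, where $m$ is the last part of $\gamma$. We show that $\qs_{\alpha\cskew\beta}=\qs_{\gamma'}$ for $\alpha=\gamma\cdot((m+1)^s)$ and $\beta=(1^s)$. Theorem~\ref{the:lowest} gives $C^\alpha_{\gamma'\beta}=1$. Conversely, let $C^\alpha_{\delta\beta}\ne0$. By Corollary~\ref{cor:product},
\[
\sum_{\srt{\alpha'}=\srt\alpha}C^{\alpha'}_{\delta\beta}=c^{\srt\alpha}_{\srt\delta\,(1^s)}.
\]
By the Pieri rule this number is $1$, and $\srt\alpha$ arises by adding $1$ to $s$ parts of $\srt\delta$ padded with zeros. Let $\eta'$ be the partition formed by the enlarged parts, and $\kappa$ that formed by the other nonzero parts. Theorem~\ref{the:lowest} shows that $\alpha'=\fit_\kappa(\delta)\cdot\eta'$ contributes $1$ to the sum, so $\alpha'=\alpha$. Hence $\delta$ rearranges $\gamma'$ and $\fit_{\srt\gamma}(\delta)=\gamma$. Go down the rows of $\delta$. Until the last part of $\gamma$ has been placed, a part $m$ is unused, and so by induction the length of each row is an unused part, which that row receives. Thus $\delta$ begins with $\gamma$, and $\delta=\gamma'$.
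\end{proof}

\section{The classification of symmetries of skew quasisymmetric Schur functions}\label{sec:classification}
Let $\fS_r$ be the symmetric group on $[r]$ and let $\fS_\infty=\bigcup_r\fS_r$, acting on the variables. For $f\in\Qsym$, let $G(f)$ be the subgroup of $\fS_\infty$ that fixes $f$. We first show that it is always $\fS_\infty$ or some $\fS_r$. The argument uses that $G(f)$ is closed under taking patterns, a property of permutation groups studied by Atkinson and Beals \cite{AB}.

\begin{lemma}\label{lem:group}
Let $f\in\Qsym$ and $\pi\in G(f)$. If $r$ is the largest integer moved by $\pi$, then $\fS_r\subseteq G(f)$.
\end{lemma}

\begin{proof}
This is clear for $r=2$. For $r\ge3$ choose $j<r$ with $\pi(j)\ne r$, and set $x_{\pi(j)}=0$ in
\[
f(x_{\pi(1)},x_{\pi(2)},\dots)=f(x_1,x_2,\dots).
\]
A zero argument of a quasisymmetric function may be omitted. So $G(f)$ contains the permutation $\pi'\in\fS_{r-1}$ obtained from $\pi(1)\cdots\pi(r)$ by deleting $\pi(j)$ and renumbering. The letter $r$ survives and is not last, so $\pi'$ moves $r-1$. By induction $\fS_{r-1}\subseteq G(f)$, and $\fS_{r-1}$ and $\pi$ generate $\fS_r$.
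\end{proof}

\begin{theorem}\label{the:group}
Fix a lower shape $\eta\cskew\beta$, and let $\Phi:\Qsym\to\Qsym$ be the linear map with
\[
\Phi(\qs_\gamma)=\qs_{(\gamma\cdot\eta)\cskew\beta}
\]
for every composition $\gamma$. Then $\Phi$ is injective, and $G(\Phi(f))=G(f)$ for every $f\in\Qsym$.
\end{theorem}

\begin{proof}
Call $f=\sum_\gamma c_\gamma\qs_\gamma$ \emph{$r$-symmetric} if $\fS_r\subseteq G(f)$. By Lemma~\ref{lem:atoms} this means that $c_\gamma=c_{\sigma_i\gamma}$ for all $i<\min(r,\ell(\gamma))$. By Lemma~\ref{lem:group}, the claim about groups follows if $f$ is $r$-symmetric exactly when $\Phi(f)$ is.

By Theorem~\ref{the:rule} and Lemma~\ref{lem:yam}, the coefficient of $\qs_\delta$ in $\Phi(f)$ is $\sum_\tau c_{\up_\tau(\delta)}$, where $\tau$ runs over all left Yamanouchi SSRCTs with lower shape $\eta\cskew\beta$ and content $\srt\delta$. If $f$ is $r$-symmetric and $i<r$, then by Lemma~\ref{lem:fit}(1) no summand changes when $\delta$ is replaced by $\sigma_i\delta$. So $\Phi(f)$ is $r$-symmetric.

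For a partition $\kappa$ put $f_\kappa=\sum_{\srt\gamma=\kappa}c_\gamma\qs_\gamma$, and let $\varepsilon$ list the lengths of the nonempty rows of $\eta\cskew\beta$. If $f\ne0$, choose $\kappa$ with $f_\kappa\ne0$ so that $\srt{\kappa\cdot\varepsilon}$ is minimal in dominance order. If $\srt\gamma=\kappa$ then $\fit_\kappa(\gamma\cdot\varepsilon)=\gamma$, so Theorem~\ref{the:lowest} shows that
\begin{equation}\label{eq:lead}
\text{the coefficient of $\qs_{\gamma\cdot\varepsilon}$ in $\Phi(f)$ is $c_\gamma$ whenever $\srt\gamma=\kappa$.}
\end{equation}
In particular $\Phi$ is injective.

Finally, suppose that $\Phi(f)$ is $r$-symmetric and $f$ is not. Subtract from $f$ all the $f_\kappa$ that are $r$-symmetric. The new $f$ is nonzero, and $\Phi(f)$ is still $r$-symmetric by the first part of the proof. But then \eqref{eq:lead} shows that some nonzero $f_\kappa$ is $r$-symmetric, a contradiction.
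\end{proof}

Combining this with Lemmas~\ref{lem:atoms} and \ref{lem:group} gives two statements, each of which contains \cite[Theorem 5.5]{BTvW}.

\begin{corollary}\label{cor:group}
\leavevmode
\begin{enumerate}
\item A finite sum $\sum_\gamma c_\gamma\qs_{(\gamma\cdot\eta)\cskew\beta}$ with fixed lower shape $\eta\cskew\beta$ is symmetric if and only if $c_\gamma$ depends only on $\srt\gamma$.
\item If $\alpha\cskew\beta$ is uniform, then $G(\qs_{\alpha\cskew\beta})=\fS_\infty$. Otherwise its upper shape satisfies $\gamma_1=\cdots=\gamma_r\ne\gamma_{r+1}$ for some $r<\ell$, and $G(\qs_{\alpha\cskew\beta})=\fS_r$.
\end{enumerate}
\end{corollary}

We turn to finitely many variables, where a nonuniform shape can give a nonzero symmetric polynomial. The following lemma lets us control when this happens.

\begin{lemma}\label{lem:flag}
\leavevmode
\begin{enumerate}
\item Let $\gamma$ be a partition, and let $\tau\in\SSRCT(\alpha\cskew\beta)$ have the entries $1,\dots,\ell$ in column $1$. Then upper row $i$ contains only $i$s, and every entry of the lower shape in column $k+1$ exceeds $\gamma^t_k$.
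\item Let $\gamma$ be any composition. Fill upper row $i$ with $i$s, and fill the lower shape with an SSRCT whose entries in each column $k+1$ exceed every $i$ with $\gamma_i\ge k$. The result is an SSRCT.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entries of upper row $i$ are at most $i$, and the entries in a column are distinct, so the first claim follows by induction on $i$. If a lower entry $i$ in column $k+1$ satisfied $i\le\gamma^t_k$, then $\tau(i,k)=i$, and the triple condition would force $\tau(i,k+1)>i$.

(2) The hypothesis $\tau(i,k)\ge\tau(j,k+1)$ of the triple condition never holds when $i$ is an upper row and $j>i$.
\end{proof}

\begin{theorem}\label{the:finite}
Let $\alpha\cskew\beta$ have upper shape $\gamma$ and lower shape $\eta\cskew\beta$, and let $n_0$ be the least $n$ with $\qs_{\alpha\cskew\beta}(x_1,\dots,x_n)\ne0$.
\begin{enumerate}
\item For $n\ge n_0$, the polynomial $\qs_{\alpha\cskew\beta}(x_1,\dots,x_n)$ is symmetric if and only if $\gamma$ is a partition and, for each $j<\ell$ with $\gamma_j>\gamma_{j+1}$, there is no SSRCT of shape $((\sigma_j\gamma)\cdot\eta)\cskew\beta$ with entries in $[n]$.
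\item For $n>n_0$, it is symmetric if and only if $\alpha\cskew\beta$ is uniform.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If the polynomial is symmetric, then by Lemma~\ref{lem:atoms} we have $C^\alpha_{\nu\beta}\ne0$ for some partition $\nu$, and so $\gamma$ is a partition by Remark~\ref{rem:special}. Assume from now on that $\gamma$ is a partition. Then $C^\alpha_{\nu\beta}$ counts all of $\LR_\nu(\alpha\cskew\beta)$, and for $\srt\delta=\nu$ the coefficient $C^\alpha_{\delta\beta}$ counts a subset of it. By Lemma~\ref{lem:atoms}, symmetry therefore fails exactly when $\up_\tau(\delta)\ne\gamma$ for some such $\tau$ and $\delta$ with $\ell(\delta)\le n$.

In that case, pass from $\nu$ to $\delta$ by adjacent transpositions. By Lemma~\ref{lem:fit}(1), the first value of $\up_\tau$ other than $\gamma$ has the form $\sigma_j\gamma$. So symmetry fails exactly when some $\sigma_j\gamma\ne\gamma$ occurs as $\up_\tau(\delta)$ with $\ell(\delta)\le n$. By Theorem~\ref{the:rule} and Lemma~\ref{lem:atoms}, this says that $\qs_{((\sigma_j\gamma)\cdot\eta)\cskew\beta}(x_1,\dots,x_n)\ne0$.

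(2) By (1) we need only treat a partition $\gamma$ with $\gamma_j>\gamma_{j+1}$ for some $j<\ell$. Since $n-1\ge n_0$, Theorem~\ref{the:rule} provides a left Yamanouchi SSRCT of shape $\alpha\cskew\beta$ with entries in $[n-1]$. By Lemmas~\ref{lem:yam} and \ref{lem:flag}(1), its lower entries in column $k+1$ exceed $\gamma^t_k$. Add $1$ to all of its lower entries. The rows of $\sigma_j\gamma$ that reach column $k$ have index at most $\gamma^t_k+1$, so Lemma~\ref{lem:flag}(2) produces an SSRCT of shape $((\sigma_j\gamma)\cdot\eta)\cskew\beta$ with entries in $[n]$. By (1), the polynomial is not symmetric.
\end{proof}

At $n=n_0$ our criterion is stated in terms of the existence of tableaux, and we do not have a closed formula for $n_0$. Our last example shows that this case must be excluded from (2), and that every partition is the upper shape of a nonzero symmetric polynomial.

\begin{example}\label{ex:sharp}
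Let $\gamma$ be a partition of length $n$, and put $\beta=(\gamma_1+1,\dots,\gamma_n+1)$ and $\eta=((\gamma_1+1)^n)$. For $1\le k\le\gamma_1$ the lower shape has $n-\gamma^t_k$ cells in column $k+1$. By Lemma~\ref{lem:flag}(1), an SSRCT of shape $\alpha\cskew\beta$ with entries in $[n]$ has only $i$s in upper row $i$, and has $\gamma^t_k+1,\dots,n$ in these cells. This determines its array. Writing these numbers in decreasing order down each column does give an SSRCT, by Lemma~\ref{lem:flag}(2). Hence
\[
\qs_{\alpha\cskew\beta}(x_1,\dots,x_n)=(x_1\cdots x_n)^{\gamma_1}.
\]
\end{example}

\end{document}
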